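\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calP{\mathcal{P}}
\def\calR{\mathcal{R}}
\def\calV{\mathcal{V}}
\def\p{\partial}
\def\bu{\mathbf{u}}
\def\by{\mathbf{y}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Stable synchronized layer oscillations]{Stable synchronized oscillations of arbitrarily many layers in activator-inhibitor systems}
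\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singularly perturbed activator-inhibitor systems of Nishiura and Mimura, among them the FitzHugh-Nagumo system, have stable time-periodic solutions whose internal layers oscillate with an amplitude comparable to their spacing.
The number $n$ of layers is arbitrary. The only lower bound on the inhibitor diffusivity $D$ is that $n^2D$ is large, so stable oscillations exist for every $D>0$.
Neighboring layers move in exact anti-phase. The amplitude, the period and the range of time constants are explicit at leading order.
For fixed $n$ we also determine the long-time behavior of $n$-layer solutions with arbitrary initial spacing: either layers collide, or the solution converges to a unique stationary solution or to a unique periodic orbit.
\end{abstract}
\maketitle

\section{Introduction and main results}

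We study the activator-inhibitor system
\begin{equation}\label{RD}
\begin{cases}
u_t=\e^2u_{xx}+f(u,v) & \textrm{for}\ 0<x<1,\ t>0,\\
\tau v_t=Dv_{xx}+g(u,v) & \textrm{for}\ 0<x<1,\ t>0,\\
u_x=v_x=0 & \textrm{for}\ x=0,1,\ t>0.
\end{cases}
\end{equation}
The constants $\e$, $\tau$, $D$ are positive, and $f,g$ are smooth functions with the following properties.
\begin{itemize}
\item[(A1)] There are $u_-<u_+$ with $f(u_\pm,0)=0$ and $f_u(u_\pm,0)<0$. The function $W(u):=-\int_{u_-}^uf(r,0)dr$ is positive on $(u_-,u_+)$ and vanishes at $u_+$.
\item[(A2)] $\int_{u_-}^{u_+}f_v(u,0)du<0$ and $g(u_-,0)<0<g(u_+,0)$.
\item[(A3)] Let $u_\pm(v)$ be the zeros of $f(\cdot,v)$ near $u_\pm$, and let $G_\pm(v):=g(u_\pm(v),v)$. Then $G_\pm'(0)<0$.
\end{itemize}
\begin{remark}
After a translation of $v$, (A1)--(A3) follow from the usual hypotheses of \cite{NF,NM}. The basic example is the FitzHugh-Nagumo nonlinearity
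\begin{equation}\label{FHN}
f=u-u^3-\alpha v,\qquad g=\beta u-\gamma v\qquad(\alpha,\beta,\gamma>0).
\end{equation}
\end{remark}

For small $\e$, (\ref{RD}) has stationary solutions with internal layers, whose stability was established by Nishiura and Fujii \cite{NF}. Koga and Kuramoto \cite{KK} found that layers may oscillate, and Nishiura and Mimura \cite{NM} proved that a Hopf bifurcation occurs at a value of $\tau$ of order $1/\e$. Later works treat the selection of modes for two breathers \cite{IN}, the limiting free boundary problem \cite{LST} and coupled systems \cite{WY}. Ei, Miyamoto and Mori \cite{EMM} considered the shadow limit $D=\infty$ of (\ref{RD}) with (\ref{FHN}). They computed the Hopf point exactly and derived an anti-phase motion of the layers by a formal argument. Their simulations show no stable oscillation. With two or more layers none is possible, since stable periodic solutions of a shadow system are monotone in $x$ \cite{NPY}.

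These results describe the onset of oscillation. The questions behind them are whether layers keep oscillating, stably and far from the bifurcation point, and how many layers arrange their motion. Formal asymptotics has given answers. Muratov \cite{Mu} derived amplitude equations for finely layered patterns and predicted their synchronization. McKay, Kolokolnikov and Muir \cite{MKM} obtained the amplitude for one or two layers and large $D$, and the value of $\tau$ beyond which layers collide. Xie and Kolokolnikov \cite{XK} found that, for large $D$, $n$ layers either collide, or come to rest, or oscillate in anti-phase. We know of no proof of these predictions for the system (\ref{RD}).

In this paper we prove them. We also prove that the synchronized oscillation is stable under a condition that is uniform in $n$. This takes the result outside the near-shadow regime and gives stable oscillations for every $D>0$.
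\bigskip

We now state the results. Put
\[
c_1:=\frac{-\int_{u_-}^{u_+}f_v(u,0)du}{\int_{u_-}^{u_+}\sqrt{2W(u)}du},\qquad
\Gamma:=\frac{G_+(0)-G_-(0)}{2},\qquad
m_0:=-\frac{G_+(0)+G_-(0)}{2\Gamma},
\]
and $\gamma_0:=-\frac{1+m_0}{2}G_+'(0)-\frac{1-m_0}{2}G_-'(0)$. Then $c_1,\Gamma,\gamma_0>0$ and $|m_0|<1$. For $n$ layers we measure the time constant by $\theta:=\e\tau/(nD)$, and we define
\begin{equation}\label{Lam}
\Lambda:=1-3m_0^2-\frac{3\gamma_0}{c_1\Gamma\theta},\qquad
\Lambda_c:=\frac34(1-|m_0|)^2,\qquad A:=\sqrt{\frac{4\Lambda}{3}}\ \ (\textrm{if}\ \Lambda>0).
\end{equation}
The parameters are subject to
\begin{equation}\label{H}
\rho:=\sqrt{n\e}+\frac{1}{n\sqrt D}\le\rho_0,\qquad n^2D\le \exp\Big(\frac{c_0}{n\e}\Big).
\end{equation}
The symbol $o(1)$ denotes a quantity that tends to zero with $\rho$, uniformly in $t$ and in the parameters satisfying (\ref{H}).

Let $Q_0$ be the increasing solution of $Q_0''+f(Q_0,0)=0$, $Q_0(\pm\infty)=u_\pm$, translated so that
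\begin{equation}\label{Gibbs}
\int_\R\{g(Q_0(y),0)-G_{\sgn y}(0)\}dy=0.
\end{equation}
Fix $\sigma_1\in\{\pm1\}$ and let $\sigma_j:=(-1)^{j-1}\sigma_1$. For $0<h_1<\dots<h_n<1$ let $S_h$ be the function with values $\pm1$ that jumps by $2\sigma_j$ at $h_j$, and let $m(h)$ be its mean value. The $n$-layer profile is
\[
U_h(x):=Q_0\big(\e^{-1}S_h(x)\min\nolimits_j|x-h_j|\big).
\]
Its \emph{gaps} are $\ell_j:=n(h_{j+1}-h_j)$, $0\le j\le n$, where $h_0:=-h_1$ and $h_{n+1}:=2-h_n$. The phase space is $C[0,1]^2$, and $\|\cdot\|$ is the supremum norm.

\begin{theorem}\label{T1}
Fix $\theta$ with $0<\Lambda<\Lambda_c$. There are $\rho_0,c_0>0$, depending only on $f$, $g$ and $\theta$, such that for every $n\ge1$ and all $\e,D$ satisfying (\ref{H}), the system (\ref{RD}) with $\tau=\theta nD/\e$ has a periodic solution $(u,v)$ with the following properties.\\
(i) Its minimal period is $T=2\pi\sqrt{\tau/(2c_1\Gamma n\e)}\,(1+o(1))$. Moreover, $\|u-U_{h(t)}\|+\|v\|=o(1)$, where
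\[
h_j(t)=\frac{2j-1}{2n}-\frac{\sigma_j}{2n}\Big(m_0+A\cos\frac{2\pi t}{T}+o(1)\Big).
\]
(ii) It is even about each of the points $x=j/n$. Thus neighboring layers are mirror images at all times.\\
(iii) The Floquet multiplier $1$ is simple and all other multipliers lie in the open unit disc. Hence the solution is exponentially orbitally stable with asymptotic phase.
\end{theorem}

The second result concerns layers with arbitrary spacing. Given $d,M,\delta_0>0$, we call $(u_0,v_0)$ \emph{admissible} if
\[
\|u_0-U_{h^0}\|\le\delta_0\ \textrm{for some $h^0$ with all gaps at least $2d$},\qquad\|v_0\|\le MD^{-1/2}.
\]
The \emph{initial amplitude} is $A^0:=\{(m(h^0)-m_0)^2+2c_1\Gamma^{-1}n\e\tau(\int_0^1v_0dx)^2\}^{1/2}$. Proposition~\ref{P3} below assigns layer positions $h(t)$ to the solution until one of the gaps equals $d$. If this happens we say that the layers \emph{collide}.

\begin{theorem}\label{T2}
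Fix $n\ge1$, $M>0$, $\theta$ with $\Lambda\ne0$, and a sufficiently small $d>0$. There are $\delta_0,\rho_0,c_0>0$ such that the following hold under (\ref{H}), with $\tau=\theta nD/\e$. The system has a stationary solution $\bu_s$ with layers at $(2j-1-\sigma_jm_0)/(2n)+o(1)$. It is asymptotically stable if $\Lambda<0$ and unstable if $\Lambda>0$. For solutions with admissible initial data:\\
(i) If $\Lambda<0$, every solution without collision converges to $\bu_s$.\\
(ii) If $0<\Lambda<\Lambda_c$, every solution without collision converges either to $\bu_s$ or to a time shift of the periodic solution of Theorem~\ref{T1}. The latter holds if $A^0\ge d$.\\
(iii) If $\Lambda\ge\Lambda_c$, every solution without collision converges to $\bu_s$, and a collision occurs if $A^0\ge d$.\\
(iv) If $\Lambda<\Lambda_c$, no collision occurs provided that $A^0\le1-|m_0|-4d$ and $|2nh^0_j-2j+1+\sigma_jm(h^0)|\le\delta_0$ for all $j$.
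\end{theorem}

For (\ref{FHN}) we have $m_0=0$, $c_1=3\alpha/\sqrt2$, $\Gamma=\beta$ and $\gamma_0=\gamma+\alpha\beta/2$. This gives the following.

\begin{corollary}\label{C1}
Consider (\ref{FHN}), and let $\delta:=\alpha\beta/\gamma$ and $\tau_H:=\frac{\delta+2}{\sqrt2\delta}\frac{nD}{\e}$. Fix the ratio $\tau/\tau_H\in(1,4)$. For every $D>0$, every $n\ge n_0(D)$ and all sufficiently small $\e$, there is a stable anti-phase oscillation of $n$ layers. If $D$ is large, then $n_0(D)=1$. At leading order each layer has amplitude $n^{-1}\sqrt{(1-\tau_H/\tau)/3}$, and the period is $2\pi\{\tau/(3\sqrt2\alpha\beta n\e)\}^{1/2}$.
\end{corollary}

Condition (\ref{H}) allows $D$ to be exponentially large. The period is then exponentially long, as in \cite{EMM}, but the oscillation is stable. By \cite{NPY}, Theorem~\ref{T1} with $n\ge2$ does not extend to $D=\infty$.
\bigskip

The proof has three parts. First, we reduce the system to equations for the layer positions, using a decomposition in the style of Carr and Pego \cite{CP}. We do the same for the linearized system. There we take the translation modes from the exact derivative $u_x$, so that no power of $1/\e$ is lost and $\e$ and $1/D$ can tend to zero independently. Second, we average the reduced equations, as is done formally in \cite{Mu,MKM,XK}. The result is the gradient flow of a time-averaged Ohta-Kawasaki energy, whose critical points we determine completely. For the energy without averaging see \cite{RW}. A contraction argument in the spirit of Borg \cite{Bo} then gives convergence in the full system. Third, we estimate the Floquet multipliers for all Bloch wave numbers. For long waves the stability is decided by a coupling between the phase of the oscillation and the spacing of the layers, which together obey a damped wave equation. The phase diffusion in this equation was found in \cite{Mu}, where the spacing is regarded as frozen.

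The paper is organized as follows. Section~2 collects facts on fronts and a linear estimate. Sections~3 and~4 reduce the nonlinear and the linearized system. Section~5 studies the averaged energy. Theorem~\ref{T2} is proved in Section~6 and Theorem~\ref{T1} in Section~7. Section~8 lists open problems, and the Appendix contains two abstract lemmas.

\section{Preliminaries}

We replace $x$ by $nx$ and $v$ by $c_1v$, and divide the second equation by $\Gamma$. We rename $n\e$, $n^2D/(c_1\Gamma)$ and $\gamma_0/(c_1\Gamma)$ as $\e$, $\eta^{-2}$ and $\gamma_0$. Then $c_1=\Gamma=1$, $G_\pm(0)=\pm1-m_0$, and the system becomes
\begin{equation}\label{RD2}
u_t=\e^2u_{xx}+f(u,v),\qquad\theta v_t=\e\{v_{xx}+\eta^2g(u,v)\}\qquad(0<x<n).
\end{equation}
The number $\rho$ is comparable to $\sqrt\e+\eta$, and the gaps are $\ell_j=h_{j+1}-h_j$. We extend solutions evenly and $2n$-periodically to $\R$, so that $h_j$ is defined for $j\in\Z$. From now on a dot means $d/dt$ and a prime means $d/ds$, where $s:=\e\eta t$. The letters $C$ and $\nu$ denote positive constants depending only on $f,g,n,\theta,d,M$. We write $\ip{\phi}{\psi}:=\int_\R\phi\psi\,dx$.

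\begin{proposition}\label{P1}
(i) For small $|v|$ there are smooth functions $c(v)$ and $Q(y,v)$ with $c(0)=0$, $Q(\cdot,0)=Q_0$ and $Q_{yy}+cQ_y+f(Q,v)=0$. For $\pm y\ge0$, the difference $Q-u_\pm(v)$ and its derivatives up to order four are $O(e^{-\nu|y|})$.\\
(ii) The function $\Psi:=e^{cy}Q_y/\int e^{cy}Q_y^2dy$ satisfies $\Psi_{yy}-c\Psi_y+f_u(Q,v)\Psi=0$, and $c_v=-\int f_v(Q,v)\Psi dy$. In particular $c(v)=v+c_2v^2+O(v^3)$ for a constant $c_2$.\\
(iii) Bounded solutions of $\phi_t=\phi_{yy}+f_u(Q_0,0)\phi$ on $\R$ with $\int\phi\,\p_yQ_0\,dy=0$ satisfy $\|\phi(t)\|\le Ce^{-\nu t}\|\phi(0)\|$.
\end{proposition}
\begin{proof}
These are classical facts on bistable fronts; see \cite{FM} and \cite[Section~5.4]{He}. The kernel of $\p_y^2+f_u(Q_0,0)$ is spanned by $\p_yQ_0$, which is not in its range. So (i) follows from the implicit function theorem in an exponentially weighted space. Differentiating the equation in $y$ and in $v$ gives (ii).
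\end{proof}

Let $\chi$ be a smooth even function with $\chi=1$ for $|x|\le d/10$ and $\chi=0$ for $|x|\ge d/5$. For $h$ with gaps at least $d/2$ and small $\xi\in\R$, put $y_j:=\sigma_j(x-h_j)/\e$, $\chi_j:=\chi(x-h_j)$ and
\begin{gather*}
U:=u_{S_h}(\xi)+\sum_j\chi_j\{Q(y_j,\xi)-u_{S_h}(\xi)\},\qquad\calL:=\e^2\p_x^2+f_u(U,\xi),\\
Z_j:=\chi_jQ_y(y_j,\xi),\qquad Z_j^*:=\e^{-1}\chi_j\Psi(y_j,\xi).
\end{gather*}
Along a curve $(h(t),\xi(t))$ put $b_j:=\sigma_j\dot h_j/\e-c(\xi)$. The cut-off produces errors of size $O(e^{-\nu/\e})$. We fix $c_0$ so small that (\ref{H}) makes them $O(\e\eta^4)$, and we write $\simeq$ for equality up to $O(\e\eta^4(1+|b|+|\dot\xi|))$. Proposition~\ref{P1} gives $\ip{Z_i}{Z_j^*}\simeq\delta_{ij}$ and
\begin{align}
U_t-\e^2U_{xx}-f(U,\xi)&\simeq-\textstyle\sum b_jZ_j+\dot\xi U_\xi,\label{I1}\\
(\p_t-\calL)U_\xi&\simeq f_v(U,\xi)+c_v(\xi)\textstyle\sum Z_j-\sum b_j\chi_jQ_{yv}+\dot\xi U_{\xi\xi},\label{I2}\\
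(\p_t+\calL)Z_j^*&\simeq\e^{-1}\chi_j(\dot\xi\Psi_v-b_j\Psi_y).\label{I3}
\end{align}

We also need Bloch waves. Let $k\in\C$ with $|{\rm Re}\,k|\le\pi/(2n)$ and $|{\rm Im}\,k|\le\eta$. A function is \emph{$k$-periodic} if $\phi(x+2n)=e^{2ink}\phi(x)$, and a sequence is $k$-periodic if $\lambda_{j+2n}=e^{2ink}\lambda_j$. For these we put $\|\phi\|:=\sup|e^{-ikx}\phi|$ and $|\lambda|:=\max_{1\le j\le2n}|\lambda_j|$. We denote the norm of $L^2(0,2n)$ by $\|\cdot\|_2$, and we set
\[
\Pi_k\phi:=\frac1{2n}\int_0^{2n}e^{-ikx}\phi\,dx,\qquad\phi^\perp:=\phi-e^{ikx}\Pi_k\phi.
\]
Neumann data correspond to even functions with $k=0$. Fourier series show that, for $r>0$,
\begin{equation}\label{heat}
\|e^{r\p_x^2}\phi^\perp\|+\|\p_xe^{r\p_x^2}\phi^\perp\|\le Cr^{-3/4}e^{-\nu r}\|\phi\|_2 .
\end{equation}

\begin{proposition}\label{P2}
Suppose that the gaps of $h(t)$ are at least $d$, and that $k$-periodic $\phi$, $\lambda$, $F$ satisfy
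\[
\phi_t=\calL\phi+\textstyle\sum\lambda_jZ_j+F,\qquad\ip{\phi}{Z_j^*}=0\quad(j\in\Z).
\]
(i) $\lambda_j=-\ip{F}{Z_j^*}+O\big((|b|+|\dot\xi|+\e\eta^4)\|\phi\|+\e\eta^4\|F\|\big)$ for $1\le j\le2n$.\\
(ii) There is $\delta_1>0$ such that, if $\e+|\xi|+|\dot\xi|+|b|\le\delta_1$ on $[t_0,t]$, then
\[
\|\phi(t)\|\le Ce^{-\nu(t-t_0)}\|\phi(t_0)\|+C\sup_{t_0\le r\le t}e^{-\nu(t-r)}\|F(r)\|.
\]
\end{proposition}
\begin{proof}
(i) Differentiate the orthogonality relation and use (\ref{I3}).

(ii) By (i) and Gronwall's inequality,
\begin{equation}\label{Gr}
\|\phi(t_0+r)\|\le e^{Cr}\big(\|\phi(t_0)\|+C\sup\|F\|\big).
\end{equation}
Choose $L>1$ so that, in any time greater than $L-1$, the solutions in Proposition~\ref{P1}~(iii) and the bounded solutions of $\phi_t=\phi_{yy}+f_u(u_\pm,0)\phi$ contract by a factor $1/4$. We claim that
\[
\|\phi(t_0+L)\|\le\tfrac12\|\phi(t_0)\|+C\sup\nolimits_{[t_0,t_0+L]}\|F\|
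\]
if $\delta_1$ is small. Otherwise there is a sequence with $\delta_1\to0$, $\|\phi(t_0+L)\|=1$, $\|\phi(t_0)\|<2$ and $\sup\|F\|\to0$. By (i), $\lambda\to0$. Stretch $x$ by $1/\e$ around a point of $[0,2n]$ at which the norm $\|\phi(t_0+L)\|$ is attained, and divide by the value of $e^{ikx}$ there. The layers move by $o(\e)$ during the time $L$. By parabolic regularity a subsequence converges to a solution of one of the above equations on $\R\times(0,L]$, up to a translation and a reflection. If a layer remains at finite distance, the orthogonality passes to the limit. By (\ref{Gr}) the limit is bounded by $2e^{Cr}$ at time $r$, so it is bounded by $1/2$ at time $L$. This contradicts the normalization. Iterating the claim and using (\ref{Gr}) proves (ii).
\end{proof}

\section{Motion of the layers}

We write
\[
h_j=j-\tfrac12-\sigma_jq_j,\qquad q_j=\tfrac m2+p_j,\qquad\textstyle\sum_{j=1}^np_j=0.
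\]
Then $m=m(h)$. Let $w_h$ be the Neumann solution of $-\p_x^2w_h=S_h-m$ with mean zero. The Ohta-Kawasaki energy
\[
\calG(m,p):=\frac1{2n}\int_0^n(\p_xw_h)^2dx
\]
is a polynomial in $q$, and
\begin{equation}\label{dG}
\p\calG/\p q_j=\tfrac2nw_h(h_j).
\end{equation}
We decompose a solution as
\begin{equation}\label{dec}
u=U(\cdot\,;h,\xi)+\phi,\quad\ip{\phi}{Z_j^*}=0,\qquad v=\xi+\eta^2w,\quad\xi=\eta\zeta=\Pi_0v.
\end{equation}
The implicit function theorem in the variables $h_j/\e$ shows that this decomposition exists, is unique and depends smoothly on $(u,v)$ as long as $\|\phi\|\le\delta_*$, for a small fixed $\delta_*$. Put
\[
z:=m-m_0+i\sqrt{2\theta}\,\zeta,\qquad X:=(z,p),\qquad\omega_0:=\sqrt{2/\theta},\qquad JX:=(i\omega_0z,0),
\]
and let $\gamma_1:=\frac12\p_v(G_--G_+)(0)$. For admissible data we have $h(0)=h^0+O(\e)$, $|z(0)|=A^0+o(1)$ and $\|\phi(0)\|\le C(\delta_0+\eta)$.

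\begin{proposition}\label{P3}
Let the initial data be admissible, let $\delta_0$ and $\rho$ be small, and let $t_*:=C_*\e^{-1}\log(1/\eta)$ with a large constant $C_*$. There is $t^*\in(t_*,\infty]$ such that (\ref{dec}) holds for $t<t^*$ with all gaps greater than $d$, and some gap equals $d$ at $t^*$ if $t^*<\infty$. Moreover:\\
(i) $|z|\le C$, $\eta^2\|w\|\le C\eta$ and $\|\phi(t)\|\le C(e^{-\nu t}\|\phi(0)\|+\eta)$ for $t<t^*$.\\
(ii) $X(t)=X(0)+o(1)$ for $t\le t_*$.\\
(iii) For $t_*\le t<t^*$ we have
\begin{gather}
\|\phi\|+|b|\le C\eta^2,\qquad\|w-w_h\|_{C^1}\le C\rho,\label{rel}\\
\begin{aligned}
q_j'&=-\zeta-\eta\{c_2\zeta^2+w_h(h_j)\}+O(\eta\rho),\\
\theta\zeta'&=m-m_0-\eta\{\gamma_0+\gamma_1(m-m_0)\}\zeta+O(\eta\rho).
\end{aligned}\label{ODE}
\end{gather}
\end{proposition}
\begin{proof}
Choose $M_1$ greater than $|z(0)|+4$ for all admissible data. We work on the maximal interval on which the gaps exceed $d$, $\|\phi\|<\delta_*$ and $|z|<M_1$. The second equation of (\ref{RD2}) reads
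\begin{equation}\label{veq}
\theta\zeta'=\Pi_0g(u,v),\qquad(\theta/\e)w_t=w_{xx}+g(u,v)^\perp.
\end{equation}
Hence $\dot\xi=O(\e\eta^2)$ and $\eta^2\|w\|\le C(\eta e^{-\nu\e t}+\eta^2)$. By (\ref{I1}),
\[
\phi_t=\calL\phi+\textstyle\sum b_jZ_j+F,\qquad F\simeq\eta^2f_v(U,\xi)w-\dot\xi U_\xi+O(\|\phi\|^2+\eta^4\|w\|^2).
\]
For small $\delta_*$, Proposition~\ref{P2}~(i) gives $|b|+\|F\|\le C(\|\phi\|^2+\eta^2\|w\|+\e\eta^2)$. So Proposition~\ref{P2}~(ii) applies. Absorbing the term $\|\phi\|^2$ into $\sup_{r\le t}e^{-\nu(t-r)}\|\phi(r)\|$, we get
\[
\|\phi(t)\|\le C(e^{-\nu t}\|\phi(0)\|+\eta e^{-\nu\e t}+\eta^2).
\]
Thus $\|\phi\|\le\delta_*/2$ if $\delta_0$ is small. On $[0,t_*]$ the variations of $h$ and $\zeta$ are $O(\e+\eta\log(1/\eta))$, which is (ii).

For $t\ge t_*/2$ we now have $\|\phi\|+|b|+\eta^2\|w\|\le C\eta^2$. Therefore
\begin{equation}\label{gS}
\|g(u,v)-S_h+m_0\|_2\le C\rho .
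\end{equation}
The difference $w-w_h$ solves the heat equation in (\ref{veq}) with the source $(g-S_h+m_0)^\perp-(\theta/\e)\p_tw_h$, which is $O(\rho)$ in $L^2$. By (\ref{heat}), (\ref{rel}) holds for $t\ge t_*$.

Propositions~\ref{P2}~(i) and \ref{P1}~(ii) now yield $b_j=\eta^2w_h(h_j)+O(\eta^2\rho)$. Since $q_j'=-(c(\xi)+b_j)/\eta$, this is the first line of (\ref{ODE}). Next,
\[
\Pi_0g(u,v)=\frac{1+m}2G_+(\xi)+\frac{1-m}2G_-(\xi)+\e\int_\R\{g(Q,\xi)-G_{\sgn y}(\xi)\}dy+O(\eta^2).
\]
The integral is $O(\eta)$ by (\ref{Gibbs}), and the second line follows.

Finally, (\ref{ODE}) gives $z'=i\omega_0z+O(\eta)$. If $|z|$ reached $M_1$, then ${\rm Re}\,z$ would exceed $3$ at some time during the preceding rotation. This is impossible because $|m-m_0|<2$. So the maximal interval can end only by a collision.
\end{proof}

We write (\ref{ODE}) as $X'=JX+\eta B(X)+O(\eta\rho)$ with a polynomial vector field $B$. We call a solution \emph{slow} if it is defined for all $t\in\R$, has gaps at least $d$, and satisfies $|z|\le M_1$, (\ref{rel}) and (\ref{ODE}) at all times. A solution without collision is bounded, hence has a precompact orbit, and its $\omega$-limit set consists of slow solutions.

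\section{The linearized problem}

Let $(u,v)$ be slow. Let $(\hat u,\hat v)$ be a $k$-periodic solution of the linearization of (\ref{RD2}) at $(u,v)$, defined on $I=(-\infty,0]$ or $I=\R$. We write
\begin{equation}\label{ldec}
\hat v=\hat\xi e^{ikx}+\eta^2\hat w,\quad\hat\xi=\eta\hat\zeta=\Pi_k\hat v,\qquad
\hat u=\sum_j\sigma_j\hat q_j\chi_ju_x+\hat\xi e^{ikx}U_\xi+\psi,
\end{equation}
where $\ip{\psi}{Z_j^*}=0$. By (\ref{ux}) below, this determines $\hat q$ and $\psi$. Put $\hat S:=2\sum\hat q_j\delta_{h_j}$, and let $\hat w_0$ be the $k$-periodic solution of $-\p_x^2\hat w_0=\hat S^\perp$ with $\Pi_k\hat w_0=0$.

Fix $\nu_1\in[0,1]$, with $\nu_1=0$ if $I=\R$. Let $\tn{\cdot}$ denote the supremum over $I$ of $e^{\nu_1\eta s}$ times the norm, and let $\calN:=\tn{\hat q}+\tn{\hat\zeta}$.

\begin{proposition}\label{P4}
Suppose that $\tn{\hat u}+\tn{\hat v}<\infty$ and that $\rho$ is small. If $\calN=0$, then $(\hat u,\hat v)=0$. For $1\le j\le 2n$,
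\begin{align*}
\hat q_j'&=-(1+2c_2\eta\zeta)\hat\zeta e^{ikh_j}-\eta\{\hat w_0(h_j)-\sigma_j\p_xw_h(h_j)\hat q_j\}+R_j,\\
\theta\hat\zeta'&=-\frac{k^2}\eta\hat\zeta+\frac{1-\gamma_1\eta\zeta}n\sum_{j=1}^{2n}\hat q_je^{-ikh_j}-\eta\{\gamma_0+\gamma_1(m-m_0)\}\hat\zeta+R,
\end{align*}
where $|R_j|\le C\eta\rho\,\calN e^{-\nu_1\eta s}+C\e|k||\hat\zeta|$ and $|R|\le C(\eta\rho+\e|k|)\calN e^{-\nu_1\eta s}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the derivative $u_x$.} Both $\phi$ and $\phi_t-\e^2\phi_{xx}$ are $O(\eta^2)$. The gradient estimate for the heat equation in the variables $(x/\e,t)$ gives $\e\phi_x=O(\eta^2)$. Hence
\begin{equation}\label{ux}
\e\sigma_j\chi_ju_x=Z_j+O(\eta^2).
\end{equation}
Let $\calP:=\p_t-\e^2\p_x^2-f_u(u,v)$. Then $\calP u_x=\eta^2f_v(u,v)w_x$. At distance at least $d/20$ from the layers we have $\e u_x=O(\eta^2)$. A second use of the gradient estimate gives $\e^2u_{xx}=O(\eta^2)$ on the support of $\p_x\chi_j$. Therefore
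\begin{equation}\label{com}
\calP(\chi_ju_x)=\eta^2\chi_jf_v(u,v)w_x+K_j,\qquad\|K_j\|\le C\eta^2,
\end{equation}
where $K_j$ is supported in the support of $\p_x\chi_j$. In particular $\ip{K_i}{Z_j^*}\simeq0$.

\emph{Step 2: the equations for $\psi$ and $\hat w$.} Put
\[
\hat\lambda_j:=-\e^{-1}\p_t\hat q_j-c_v(\xi)\hat\xi e^{ikh_j},\qquad\Theta:=\hat w-\textstyle\sum\sigma_j\hat q_j\chi_jw_x.
\]
Insert (\ref{ldec}) into $\calP\hat u=f_v(u,v)\hat v$, and use (\ref{I2}), (\ref{rel}), (\ref{ux}) and (\ref{com}). This gives $\psi_t=\calL\psi+\sum\hat\lambda_jZ_j+F$ with
\begin{equation}\label{F}
\begin{gathered}
F=\eta^2f_v(u,v)\Theta-\textstyle\sum\sigma_j\hat q_jK_j+F_0,\\
\|F_0\|\le C\{|\p_t\hat\xi|+\e|k||\hat\xi|+\eta^2(|\hat\xi|+|\hat\lambda|+\|\psi\|)\}.
\end{gathered}
\end{equation}
With $\hat g:=g_u\hat u+g_v\hat v$, the second linearized equation reads
\begin{equation}\label{lv}
(\theta/\e)\p_t\hat\xi=-k^2\hat\xi+\eta^2\Pi_k\hat g,\qquad(\theta/\e)\hat w_t=\hat w_{xx}+\hat g^\perp .
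\end{equation}
Since $g_uu_x=\p_x[g(u,v)]-\eta^2g_vw_x$, we have
\begin{equation}\label{hg}
\hat g=\textstyle\sum\sigma_j\hat q_j\chi_j\p_x[g(u,v)]+\hat\xi e^{ikx}(g_uU_\xi+g_v)+g_u\psi+\eta^2g_v\Theta.
\end{equation}
By (\ref{gS}) and $\sigma_j\chi_j\p_xS_h=2\delta_{h_j}$, this has the form
\begin{equation}\label{hg2}
\hat g=\hat S+\p_xF_1+F_2,\qquad\|F_1\|_2+\|F_2\|_2\le C(\rho|\hat q|+|\hat\xi|+\|\psi\|+\eta^2\|\hat w\|).
\end{equation}
In particular $|\p_t\hat\xi|\le C\e|k|^2|\hat\xi|+C\e\eta^2(|\hat q|+|\hat\xi|+\|\psi\|+\eta^2\|\hat w\|)$.

\emph{Step 3: estimates.} The weighted norms of $\hat q,\hat\zeta,\psi,\hat w$ are finite by assumption, and that of $\hat\lambda$ is finite by Proposition~\ref{P2}~(i). The weight varies much more slowly than the decay rates in Proposition~\ref{P2}~(ii) and (\ref{heat}). So we may apply both from $t_0=-\infty$. The first gives
\[
\tn{\psi}+\tn{\hat\lambda}\le C\eta^2(\calN+\tn{\hat w}+\tn\psi+\tn{\hat\lambda})+C\e\eta\calN.
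\]
The difference $\hat w-\hat w_0$ solves the heat equation in (\ref{lv}) with the source $(\p_xF_1+F_2)^\perp-(\theta/\e)\p_t\hat w_0$. Its Fourier series shows that
\[
\e^{-1}\|\p_t\hat w_0\|_2\le C\e^{-1}(|\p_t\hat q|+|\dot h||\hat q|)\le C(|\hat\lambda|+|\hat\xi|+\eta|\hat q|).
\]
So (\ref{heat}) and (\ref{hg2}) give $\tn{\hat w-\hat w_0}\le C(\rho\calN+\tn\psi+\tn{\hat\lambda}+\eta^2\tn{\hat w})$. As $\|\hat w_0\|\le C|\hat q|$, we conclude that
\begin{equation}\label{fast}
\tn\psi+\tn{\hat\lambda}\le C\eta\rho\,\calN,\qquad\tn{\hat w-\hat w_0}\le C\rho\,\calN.
\end{equation}
This proves the first assertion.

\emph{Step 4: the reduced equations.} The functions $\hat w_0$ and $\p_xw_h$ are Lipschitz in $x$. Proposition~\ref{P2}~(i), (\ref{F}), (\ref{fast}) and (\ref{rel}) therefore give
\[
\hat\lambda_j=\eta^2\{\hat w_0(h_j)-\sigma_j\p_xw_h(h_j)\hat q_j\}+O(\eta^2\rho\,\calN e^{-\nu_1\eta s}+\e\eta|k||\hat\zeta|).
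\]
This is the equation for $\hat q_j$. For the equation for $\hat\zeta$ we apply $\Pi_k$ to (\ref{hg}). We have $g(u,v)=G_{S_h}(\xi)+O(\eta^2+\sum e^{-\nu|y_j|})$. After an integration by parts, the first term of (\ref{hg}) thus contributes
\[
\frac{G_+(\xi)-G_-(\xi)}{2n}\sum_{j=1}^{2n}\hat q_je^{-ikh_j}+O\big((\eta^2+\e|k|)|\hat q|\big).
\]
The second term contributes $-\hat\xi\{\gamma_0+\gamma_1(m-m_0)+O(\rho)\}$. The last two terms are absorbed in $R$ by (\ref{fast}).
\end{proof}

For real even solutions with $k=0$, the equations of Proposition~\ref{P4} are the variational equations of (\ref{ODE}). With the obvious definition of $\hat X$, they read
\begin{equation}\label{var}
\hat X'=(J+\eta DB(X))\hat X+O(\eta\rho\,\calN e^{-\nu_1\eta s}).
\end{equation}

\section{The averaged energy}

Define
\[
\calE(z,p):=\frac1{2\pi}\int_0^{2\pi}\calG(m_0+|z|\cos\varphi,p)d\varphi+\frac{\gamma_0}{8\theta}|z|^2,\qquad
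\grad:=\Big(2\nabla_z,\frac n2\nabla_p\Big).
\]
The function $\calE$ is a polynomial in $|z|^2$ and $p$.

\begin{lemma}\label{L1}
There is a polynomial map $\mathcal K$ such that $\tilde X:=X-\eta\mathcal K(X)$ and $\tilde Y:=(I-\eta D\mathcal K(X))\hat X$ turn (\ref{ODE}) and (\ref{var}) into
\begin{align}
\tilde X'&=J\tilde X-\eta\grad\calE(\tilde X)+O(\eta\rho),\label{NF}\\
\tilde Y'&=\{J-\eta D\grad\calE(\tilde X)\}\tilde Y+O(\eta\rho\,\calN e^{-\nu_1\eta s}).\label{NFl}
\end{align}
\end{lemma}
\begin{proof}
By (\ref{dG}),
\[
B=-\grad\Big\{\calG(m_0+{\rm Re}\,z,p)+\frac{\gamma_0}{4\theta}({\rm Im}\,z)^2\Big\}+(B_2(z),0),
\]
where $B_2$ is a homogeneous quadratic polynomial. Let $T_0:=2\pi/\omega_0$. The mean $\bar B$ of $e^{-Js}B(e^{Js}X)$ over $0\le s\le T_0$ is $-\grad\calE$, since $B_2$ has mean zero. The map
\[
\mathcal K(X):=\frac1{T_0}\int_0^{T_0}s\,e^{-Js}(B-\bar B)(e^{Js}X)ds
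\]
satisfies $D\mathcal K(X)JX-J\mathcal K(X)=(B-\bar B)(X)$. This identity gives (\ref{NF}), and its derivative gives (\ref{NFl}).
\end{proof}

Let $\bar\ell_j(p)$ be the gaps of the configuration $(m_0,p)$. The gaps of $(m,p)$ are $\bar\ell_j(p)+\sigma_j(m-m_0)$. So the gaps stay at least $d$ during a full rotation of $z$ exactly on the compact set
\[
\Omega_d:=\{(z,p);\ \min\nolimits_j\bar\ell_j(p)-|z|\ge d\}.
\]
Let $\Omega:=\bigcup_{d>0}\Omega_d$. In $\Omega$ both numbers $m_0\pm|z|$ are mean values of functions $S_h$, so $|z|<1-|m_0|$.

\begin{lemma}\label{L2}
(i) In $\Omega$ we have $\nabla_p\calE(z,p)=0$ if and only if $p=0$. The Hessian $\nabla_p^2\calE(z,0)$ is positive definite.\\
(ii) $-2\nabla_z\calE(z,0)=(\Lambda/6-|z|^2/8)z$.\\
(iii) The critical points of $\calE$ in $\Omega$ are the origin and, if $0<\Lambda<\Lambda_c$, the points of the circle $E:=\{|z|=A,\ p=0\}$.
\end{lemma}
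\begin{proof}
(i) We use the coordinates $P_j:=p_1+\dots+p_j$, with $P_0=P_n=0$. Let $1\le j<n$. On $(h_j,h_{j+1})$ the function $-\p_xw_h=\int_0^x(S_h-m)$ is affine. The midpoint of this interval is $j+\sigma_j(p_{j+1}-p_j)/2$, and the value there is
\[
2P_j+\tfrac12(1-\sigma_jm)(p_{j+1}-p_j)=(1+\sigma_jm)P_j+\tfrac12(1-\sigma_jm)(P_{j-1}+P_{j+1}).
\]
Multiplication by $\ell_j$ gives $w_h(h_j)-w_h(h_{j+1})$, which is $\frac n2\p\calG/\p P_j$ by (\ref{dG}). Put $a_j:=1+\sigma_jm_0$. Averaging over $m=m_0+|z|\cos\varphi$, we obtain
\begin{equation}\label{dE}
\frac n2\frac{\p\calE}{\p P_j}=\Big(\bar\ell_ja_j+\frac{|z|^2}2\Big)P_j+\frac12\Big(\bar\ell_ja_{j+1}-\frac{|z|^2}2\Big)(P_{j-1}+P_{j+1}).
\end{equation}
This vanishes at $p=0$. Conversely, suppose that it vanishes for all $j$, and write $P_j=a_{j+1}R_j$. Then
\[
\Big(\bar\ell_ja_{j+1}+\frac{a_{j+1}}{a_j}\frac{|z|^2}2\Big)R_j=-\Big(\bar\ell_ja_{j+1}-\frac{|z|^2}2\Big)\frac{R_{j-1}+R_{j+1}}2.
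\]
In $\Omega$ both $\bar\ell_j$ and $a_{j+1}$ exceed $|z|$. Hence $|R_j|\le\frac12(|R_{j-1}|+|R_{j+1}|)$. Since $R_0=R_n=0$, all $R_j$ vanish.

At $p=0$ we have $\bar\ell_j=a_j$, and (\ref{dE}) gives
\[
n\,\nabla_p^2\calE(z,0)[p,p]=\sum_{j=0}^{n-1}\Big\{(a_jP_j+a_{j+1}P_{j+1})^2+\frac{|z|^2}2(P_{j+1}-P_j)^2\Big\}.
\]
This is positive for $p\ne0$, because $P_0=0$.

(ii) For $p=0$, $\p_xw_h$ is a sawtooth function of height $(1-m^2)/2$. So $\calG(m,0)=(1-m^2)^2/24$, and averaging gives $\calE(z,0)=\calE(0,0)-\Lambda|z|^2/24+|z|^4/64$.

Assertion (iii) follows from (i) and (ii), since $A<1-|m_0|$ means $\Lambda<\Lambda_c$.
\end{proof}

\begin{lemma}\label{L3}
There is $r_1>0$ such that the following hold for small $\rho$ and for the Neumann problem linearized at a slow solution $(u,v)$.\\
(i) Suppose that $\Lambda\ne0$ and $|X|\le r_1$ at all times. Then zero is the only solution bounded on $\R$. If $\Lambda<0$, it is the only solution bounded for $t\le0$.\\
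(ii) Suppose that $0<\Lambda<\Lambda_c$ and ${\rm dist}(X,E)\le r_1$ at all times. Then every solution on $t\le0$ with at most linear growth is a multiple of $(u_t,v_t)$.
\end{lemma}
\begin{proof}
It suffices to consider real solutions. The field $\grad\calE$ commutes with rotations of $z$. By Lemma~\ref{L2}~(i), $\nabla_z\nabla_p\calE=0$ at $p=0$.

(i) By (\ref{NFl}), $\by:=e^{-Js}\tilde Y$ satisfies $\by'=\eta\calB\by+O(\eta(r_1+\rho)\calN)$, where $\calB=\diag(\Lambda/6,\Lambda/6,-\frac n2\nabla_p^2\calE(0,0))$. Lemma~\ref{LA1} with $\nu_1=0$ gives $\calN=0$, and Proposition~\ref{P4} applies.

(ii) Let $\vartheta:=\arg\tilde z$. Since $\nabla_z\calE$ is a real multiple of $z$, (\ref{NF}) gives $\vartheta'=\omega_0+O(\eta\rho)$. Write $\tilde Y=(e^{i\vartheta}(y_r+iy_\vartheta),y_p)$ and $\by:=(y_r,y_\vartheta,y_p)$. Then
\[
\by'=\eta\calB\by+O\big(\eta(r_1+\rho)\calN e^{-\nu_1\eta s}\big),\qquad\calB=\diag\big(-\Lambda/3,\,0,\,-\tfrac n2\nabla_p^2\calE(A,0)\big).
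\]
For a small fixed $\nu_1>0$, Lemma~\ref{LA1} gives $\calN\le C|y_\vartheta(0)|$. So the solutions in question form a space of dimension at most one. This space contains $(u_t,v_t)\ne0$.
\end{proof}

\section{Synchronization and proof of Theorem~\ref{T2}}

Let $\Phi^l$ denote the flow of $dX/dl=-\grad\calE(X)$. Let $s_*$ and $s^*$ be the values of $s$ at $t_*$ and $t^*$. By (\ref{NF}) and Gronwall's inequality, for each fixed $L$ we have
\begin{equation}\label{shadow}
X(s_0+s)=e^{Js}\Phi^{\eta s}(X(s_0))+O(\rho)\qquad(0\le s\le L/\eta,\ \ s_*\le s_0\le s_0+s<s^*).
\end{equation}

\begin{lemma}\label{L4}
Fix small $r,r_2>0$, and let $\rho$ be small. Consider an admissible solution without collision.\\
(i) If $\Lambda>0$ and $|z(s_0)|\ge r$ for some $s_0\ge s_*$, then $\Lambda<\Lambda_c$, and ${\rm dist}(X(s),E)<r_2$ for all large $s$.\\
(ii) Otherwise $|X(s)|<r_2$ for all large $s$.
\end{lemma}
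\begin{proof}
The variable $z$ rotates and the gaps exceed $d$. Hence $X(s)\in\Omega_{3d/4}$ for $s\ge s_*$. Put $K:=\Omega_{d/2}$.

(i) A forward orbit of $\Phi$ that stays in $K$ converges to the origin or to $E$, by Lemma~\ref{L2}~(iii). If $z\ne0$ initially, the origin is excluded. Indeed, $z$ never vanishes, and $|z|$ increases near the origin. If $\Lambda<\Lambda_c$, the circle $E$ is asymptotically stable by Lemma~\ref{L2}. By compactness there is $L$ such that every orbit starting in $K\cap\{|z|\ge r\}$ either leaves $K$ before the time $L$, or stays within $r_2/2$ of $E$ from the time $L$ on. The second case requires $\Lambda<\Lambda_c$. For the orbit of $X(s_0)$, (\ref{shadow}) excludes the first case. So $X(s)$ is within $r_2$ of $E$ for $L/\eta\le s-s_0\le2L/\eta$. In particular $|z|\ge r$ there, and the argument can be repeated.

(ii) Suppose the assertion fails along a sequence with $\rho\to0$. Then (\ref{shadow}) yields in the limit a full orbit of $\Phi$ in $K$ through a point with $|X|\ge r_2$. If $\Lambda>0$, this orbit satisfies $|z|\le r<A$. Both of its limit sets are therefore the origin. This is impossible for a nonconstant orbit of a gradient flow.
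\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We take $5d<1-|m_0|$, and $A+5d<1-|m_0|$ if $0<\Lambda<\Lambda_c$. We may assume that $M$ is large. In Lemma~\ref{L4} we take $r<d/2$ and $r_2<r_1$.

\emph{Step 1: trapping regions.} Put $R:=1-|m_0|-3d$. By Lemma~\ref{L2} there is $\delta_2>0$ such that the cylinder $\mathcal C:=\{|z|\le R,\ |p|\le\delta_2\}$ lies in $\Omega_{2d}$, and $-\grad\calE$ points strictly inward on its face $|p|=\delta_2$. If $\Lambda<\Lambda_c$, the same is true on the face $|z|=R$. If $0<\Lambda<\Lambda_c$, we may also assume that $|z|$ strictly increases on $\mathcal C\cap\{|z|=A/3\}$. By (\ref{NF}) these statements hold for $\tilde X$ when $s\ge s_*$. Together with Proposition~\ref{P3}~(ii) they prove (iv).

Let $\calV$ be the set of all $(u,v)$ of the form (\ref{dec}) with
\[
|z|\le R-d,\qquad|p|\le\delta_2/2,\qquad\|\phi\|+\eta^2\|w\|\le\eta.
\]
It is path-connected and consists of admissible data. It contains all slow solutions near the origin, and all those near $E$ if $0<\Lambda<\Lambda_c$.

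\emph{Step 2: the stationary solution.} Consider a solution as in Lemma~\ref{L4}~(ii). For a slow solution in its $\omega$-limit set, $(u_t,v_t)$ is a bounded solution of the linearized problem. By Lemma~\ref{L3}~(i) it vanishes. So the limit set consists of stationary solutions. By the same lemma these have no eigenvalue on $i\R$, hence are isolated, and the solution converges to one of them. If $\Lambda<0$, the limit has no eigenvalue with positive real part either, so it is asymptotically stable.

Let $\Lambda<0$. By Step~1 the open basins of these stationary solutions cover the connected set $\calV$. Each of them lies in $\calV$. Hence there is exactly one, which we call $\bu_s$. Since $r_2$ is arbitrary, $X(\bu_s)=o(1)$. Stationary solutions do not depend on $\theta$, and $\Lambda<0$ for small $\theta$. So the limit is $\bu_s$ also when $\Lambda>0$. This proves (i) and (iii).

Let $\Lambda>0$, and suppose that $\bu_s$ is asymptotically stable. In the connected set $\calV\cap\{|z|\le2r\}$, consider the data for which $|z|>r$ at some time in $[s_*,s^*)$. They form a nonempty relatively open subset. For the remaining data there is no collision, by Step~1. Lemma~\ref{L4} with $r/2$ in place of $r$ shows that they satisfy $|z|<r/2$ for $s\ge s_*$ and converge to $\bu_s$. They therefore also form a relatively open subset, which contains $\bu_s$. This is a contradiction. As $\bu_s$ has no eigenvalue on $i\R$, it has one with positive real part.

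\emph{Step 3: the periodic solution.} Let $0<\Lambda<\Lambda_c$. Put
\[
\Sigma:=\{\Pi_0v=0\},\qquad\Sigma_0:=\calV\cap\Sigma\cap\{m-m_0\ge A/2\}.
\]
The set $\Sigma_0$ is connected. By Step~1, solutions starting in it have no collision and fall under Lemma~\ref{L4}~(i). By (\ref{veq}) and Proposition~\ref{P3}~(i), they satisfy $\theta\zeta'=m-m_0+O(\rho)$ for all $t\ge0$. So they cross the hyperplane $\Sigma$ transversally. The first return to $\Sigma\cap\{m>m_0\}$ thus defines a $C^1$ map $\calR$ with compact derivative, on an open subset of $\Sigma$ that contains the iterates of $\Sigma_0$ and their limit points.

Let $K$ be the $\omega$-limit set under $\calR$ of a point of $\Sigma_0$. We check the hypothesis of Lemma~\ref{LA2}. A backward orbit $(x_j)_{j\le0}$ in $K$ lies on a slow solution $\bu=(u,v)$ near $E$. Let $t_j$ be its crossing times, with $t_0=0$, and let $t(x)$ be the return time. Let $y_{j+1}=D\calR(x_j)y_j$ be a bounded sequence. On $[t_j,t_{j+1}]$ take the linearized solution with the value $y_j+\alpha_j\bu_t(t_j)$ at $t_j$, where
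\[
\alpha_0=0,\qquad\alpha_{j+1}=\alpha_j-Dt(x_j)y_j.
\]
These pieces fit together, and $|\alpha_j|$ grows at most linearly. By Lemma~\ref{L3}~(ii), $y_0$ is a multiple of $\bu_t(0)$. As $y_0\in\Sigma$ and $\bu_t(0)\notin\Sigma$, we get $y_0=0$.

By Lemma~\ref{LA2}, $K$ consists of finitely many exponentially attracting periodic points. So for each $x\in\Sigma_0$ the sequence $(\calR^jx)_{j\ge0}$ is asymptotic to a periodic sequence. This periodic sequence is locally constant in $x$, hence independent of $x$. All its terms lie in $\Sigma_0$, and each of them is asymptotic to its own sequence of iterates. It follows that the sequence is constant. Thus $\calR$ has an exponentially attracting fixed point that attracts all of $\Sigma_0$.

The fixed point gives a periodic solution whose multiplier $1$ is simple and whose other multipliers lie in the open unit disc. It attracts nearby solutions with asymptotic phase \cite[Theorem~8.2.3]{He}. Every solution as in Lemma~\ref{L4}~(i) eventually meets $\Sigma_0$, so it converges to a time shift of this solution. Since $r_2$ is arbitrary and $z'=i\omega_0z+O(\eta)$, the periodic solution satisfies
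\begin{equation}\label{per}
z=Ae^{i\omega_0s}+o(1),\qquad p=o(1)
\end{equation}
over one period, and its minimal period in $s$ is $2\pi/\omega_0+o(1)$.

Finally, the periodic solution for $n=1$, extended by reflection to $(0,n)$, is admissible and has no collision. It therefore coincides with the one just found. It is the solution of Theorem~\ref{T1}, and (ii) is proved.
\end{proof}

\section{Bloch waves and proof of Theorem~\ref{T1}}

In this section $n=1$, $0<\Lambda<\Lambda_c$, and $d$, $M$ are fixed in terms of $f,g,\theta$. Let $\bu=(u,v)$ be the periodic solution from Section~6, extended to $\R$, and let $T$ now denote its period in $s$. After a translation in $x$ we may assume that $\sigma_1=-1$. Then $h_1=-h_0=a:=(1+m)/2$, and
\begin{equation}\label{base}
m'=2a'=-2\zeta+O(\eta),\qquad\theta\zeta'=m-m_0+O(\eta).
\end{equation}
Let $\calM(k)$ be the monodromy operator of the linearized problem on $k$-periodic functions. It is compact. After multiplication by $e^{-ikx}$ it acts on a fixed space and is holomorphic in $k$.

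\begin{proposition}\label{P5}
If $\rho$ is small, then all eigenvalues of $\calM(k)$ lie in the open unit disc, for every real $k$ with $0<|k|\le\pi/2$.
\end{proposition}

We use the coordinates
\[
y_1:=\hat q_1e^{-ika}+\hat q_0e^{ika},\qquad y_2:=\hat q_1e^{-ika}-\hat q_0e^{ika},\qquad y:=(y_1,y_2)^T.
\]
For $k=0$, $y_1$ changes the width of a plateau and $y_2$ translates it. Let $e_l:=(\cos\pi la,\,i\sin\pi la)^T$. The coefficient of $e^{i(k+\pi l)x}$ in $\hat S$ is $e_l^*y$. Also $\sigma_j\p_xw_h(h_j)=(1-m^2)/2$. So Proposition~\ref{P4} becomes
\begin{equation}\label{Bl}
\begin{aligned}
y_1'&=-2(1+2c_2\eta\zeta)\hat\zeta-ika'y_2-\eta(N_ky)_1+\tilde R_1,\\
y_2'&=-ika'y_1-\eta(N_ky)_2+\tilde R_2,\\
\theta\hat\zeta'&=-k^2\hat\zeta/\eta+(1-\gamma_1\eta\zeta)y_1-\eta\{\gamma_0+\gamma_1(m-m_0)\}\hat\zeta+R,
\end{aligned}
\end{equation}
where $\tilde R_1,\tilde R_2$ obey the same bound as $R_j$, and
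\[
N_k:=2\sum_{l\ne0}\frac{e_le_l^*}{(k+\pi l)^2}-\frac{1-m^2}2I.
\]
The matrix $N_k$ is bounded and Lipschitz in $k$, and Hermitian for real $k$. The formulas $\sum_{l\ne0}(\pi l)^{-2}=1/3$ and $\sum_{l\ne0}(\pi l)^{-2}\sin^2\pi la=a(1-a)$ give
\begin{equation}\label{N0}
N_0=\diag(m^2-\tfrac13,\,0).
\end{equation}

\begin{lemma}\label{L5}
For real $0<|k|\le\pi/2$, $|m|<1$ and $y\ne0$ we have $y^*N_ky+2k^{-2}|y_1|^2>0$.
\end{lemma}
\begin{proof}
The $k$-periodic primitive of $\hat S$ is a constant $2P_j$ on $(h_j,h_{j+1})$, and $\hat q_j=P_j-P_{j-1}$. We have $\ell_0+\ell_1=2$, $\ell_0\ell_1=1-m^2$ and $|y|^2=2(|\hat q_0|^2+|\hat q_1|^2)$. By Parseval's identity the quantity in question equals
\[
\sum_{j=0,1}\big\{4\ell_j|P_j|^2-\ell_0\ell_1|P_j-P_{j-1}|^2\big\}=\sum_{j=0,1}|\ell_jP_j+\ell_{j-1}P_{j-1}|^2.
\]
If this vanishes, then $P_1=P_{-1}$. Since $P_1=e^{2ik}P_{-1}$ and $e^{2ik}\ne1$, it follows that $P=0$.
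\end{proof}

\begin{lemma}\label{L6}
There is no sequence with $\rho\to0$, $k\in[-\pi/2,\pi/2]$ and $|k|/\eta\to\infty$ along which $\calM(k)$ has an eigenvalue $\mu$ with $|\mu|\ge1$.
\end{lemma}
\begin{proof}
Suppose that there is one, and let $k\to k_*$. The corresponding Floquet solution is bounded for $s\le0$. We take $\nu_1=0$ and normalize $\calN=1$. The suprema in $\calN$ are attained in $[-T,0]$, and all integrals below are over this interval. Put $Y:=k\hat\zeta/\eta$ and $\mathcal I:=\frac12|y|^2+\theta|\hat\zeta|^2$. In the derivative of $\mathcal I$ the terms containing $ika'$ cancel, and (\ref{Bl}) gives
\begin{equation}\label{En}
\frac{\mathcal I'}{2\eta}=-|Y|^2-\frac12y^*N_ky+O(\rho+|\hat\zeta|+\e|Y|).
\end{equation}
Since $\mathcal I(0)\ge\mathcal I(-T)$, $Y$ is bounded in $L^2$. Hence $\hat\zeta\to0$ in $L^2$. Also $\int|\mathcal I'|=O(\eta)$, so $\mathcal I$ is bounded away from zero on $[-T,0]$.

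By Proposition~\ref{P4}, $\hat q'=O(|\hat\zeta|+\eta)$. Along a subsequence, $\hat q$ therefore converges uniformly to a nonzero constant, $y$ converges uniformly to a nowhere vanishing function $y_*$, and $Y$ converges weakly to some $Y_*$. The last line of (\ref{Bl}) gives $k_*Y_*=y_{*1}$ in the sense of distributions, and (\ref{En}) gives
\begin{equation}\label{En2}
\limsup\int2|Y|^2ds+\int y_*^*N_{k_*}y_*\,ds\le0.
\end{equation}
If $k_*\ne0$, this contradicts Lemma~\ref{L5}.

Let $k_*=0$. Then $y_{*1}=0$, and $y_{*2}$ is a nonzero constant. By (\ref{N0}) and (\ref{En2}), $Y\to0$ in $L^2$. Since $\eta=o(k)$, the second line of (\ref{Bl}) gives $y_2'=o(k)$. As $y_2(-T)=\mu^{-1}y_2(0)$, it follows that $1-\mu^{-1}=o(k)$.

Now consider $\Xi:=(m-m_0)\hat\zeta-\zeta y_1$, which measures the change of the phase. By (\ref{base}) and (\ref{Bl}),
\[
\Xi'=-ik\zeta^2y_2-\theta^{-1}(m-m_0)kY+O(\eta+\e|k|).
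\]
Integration yields $(1-\mu^{-1})\Xi(0)=-ik\{y_{*2}\int\zeta^2ds+o(1)\}$. The left side is $o(k)$, whereas $\int\zeta^2ds$ has a positive limit by (\ref{per}). This is a contradiction.
\end{proof}

It remains to treat $k=\eta\kappa$ with bounded $\kappa$. Put
\[
c_s:=\frac A{\sqrt{8\theta}},\qquad
\calB_2(\kappa):=\begin{pmatrix}-\kappa^2/(2\theta)&-ic_s\kappa\\-ic_s\kappa&0\end{pmatrix},\qquad
\calB(\kappa):=\diag\Big(-\frac\Lambda3-\frac{\kappa^2}{2\theta},\,\calB_2(\kappa)\Big).
\]
The block $\calB_2$ is the symbol of a damped wave equation. Its trace is $-\kappa^2/(2\theta)$ and its determinant is $c_s^2\kappa^2$. So $\calB(\kappa)$ has its spectrum in the open left half-plane for real $\kappa\ne0$.

\begin{lemma}\label{L7}
Let $\kappa\in\C$ be bounded, with $|{\rm Im}\,\kappa|\le1$, and let $\nu_1=\Lambda/6$. There is a $T$-periodic linear change of variables from $(y_1,\hat\zeta,y_2)$ to $\by\in\C^3$, bounded together with its inverse, such that
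\begin{equation}\label{LW}
\by'=\eta\calB(\kappa)\by+o(\eta)\calN e^{-\nu_1\eta s}.
\end{equation}
If $\mu$ is an eigenvalue of $\calM(\eta\kappa)$ with $|\mu|\ge e^{-\nu_1\eta T}$, then $(\log\mu)/(\eta T)$ is within $o(1)$ of the spectrum of $\calB(\kappa)$.
\end{lemma}
\begin{proof}
Up to the error in (\ref{LW}), we may replace $N_k$ by $N_0$ and $-ika'$ by $i\eta\kappa\zeta$ in (\ref{Bl}). The pair $(y_1,\hat\zeta)$ then satisfies (\ref{var}), with the additional terms $i\eta\kappa\zeta y_2$ in $y_1'$ and $-\eta\kappa^2\hat\zeta$ in $\theta\hat\zeta'$. The remaining equation is $y_2'=i\eta\kappa\zeta y_1$.

We apply to $(y_1,\sqrt{2\theta}\hat\zeta)$ the substitutions of Lemmas~\ref{L1} and \ref{L3}~(ii), extended complex-linearly. Up to $O(\eta)$ they read
\[
y_1=y_r\cos\vartheta-y_\vartheta\sin\vartheta,\qquad\sqrt{2\theta}\hat\zeta=y_r\sin\vartheta+y_\vartheta\cos\vartheta.
\]
They turn the part independent of $\kappa$ into $\eta\diag(-\Lambda/3,0)$. By (\ref{per}), $\zeta=2c_s\sin\vartheta+o(1)$. So $(y_r,y_\vartheta,y_2)$ satisfies an equation with the matrix $\eta\{\calB(\kappa)+\calB_1(\vartheta)\}$, where $\calB_1$ is a trigonometric polynomial with mean zero. Multiplication by $I-\eta\omega_0^{-1}\int_0^\vartheta\calB_1$ removes $\calB_1$ and gives (\ref{LW}).

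A Floquet solution with $|\mu|\ge e^{-\nu_1\eta T}$ has finite weighted norm, and the suprema are attained in $[-T,0]$. On this interval $\by(s)=\by(0)+O(\eta\calN)$. So $\calN\le C|\by(0)|$, and
\[
(1-\mu^{-1})\by(0)=\eta T\calB(\kappa)\by(0)+o(\eta)|\by(0)|.
\]
The last assertion follows.
\end{proof}

As $\kappa\to0$ the error in (\ref{LW}) exceeds the damping. We handle this range by analyticity.

\begin{lemma}\label{L8}
There is $\kappa_0>0$ such that, for small $\rho$ and real $0<|\kappa|\le\kappa_0$, all eigenvalues of $\calM(\eta\kappa)$ lie in the open unit disc.
\end{lemma}
\begin{proof}
Choose $\kappa_0\le1$ so that $|\kappa^2/(2\theta)|$ and the norm of $\calB_2(\kappa)$ are at most $\Lambda/12$ on the complex disc $|\kappa|\le\kappa_0$. By Lemma~\ref{L7}, $\calM(\eta\kappa)$ has no eigenvalue on the circle $|\mu|=e^{-\nu_1\eta T}$. The spectral subspace $\mathcal X(\kappa)$ for the exterior of this circle therefore has constant dimension and depends holomorphically on $\kappa$.

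The elements of $\mathcal X(\kappa)$ generate solutions on $s\le0$ with finite weighted norm. Let $\mathsf p$ assign to such an element the last two components of $\by(0)$. By (\ref{LW}) and Lemma~\ref{LA1}, $\calN\le C|\mathsf p\hat\bu|$ for $\hat\bu\in\mathcal X(\kappa)$. So $\mathsf p$ is injective. The space $\mathcal X(0)$ contains the even function $\bu_t$ and the odd function $\bu_x$, both with eigenvalue $1$. Hence $\dim\mathcal X(\kappa)=2$, and $\calM(0)$ is the identity on $\mathcal X(0)$. Integrating (\ref{LW}) over $[-T,0]$, we obtain
\[
\mathsf p\,\calM(\eta\kappa)^{-1}\mathsf p^{-1}=I-\eta T\calB_2(\kappa)+o(\eta).
\]

Let $t_1(\kappa)$ and $t_2(\kappa)$ be the trace and the determinant of $(\eta T)^{-1}\log(\calM(\eta\kappa)|_{\mathcal X(\kappa)})$. They are holomorphic and vanish at $0$. Uniformly on the disc,
\[
t_1=-\kappa^2/(2\theta)+o(1),\qquad t_2=c_s^2\kappa^2+o(1).
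\]
The reflection $x\mapsto-x$ takes $k$ to $-k$, and complex conjugation takes $k$ to $-\bar k$. So $t_1$ and $t_2$ are even, and real for real $\kappa$. Thus $t_1/\kappa^2$ and $t_2/\kappa^2$ are holomorphic. By the maximum principle they converge to $-1/(2\theta)$ and $c_s^2$, uniformly on the disc. For real $\kappa\ne0$ we get $t_1<0<t_2$, so both eigenvalues of the logarithm have negative real part.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P5}]
Otherwise there is a sequence with $\rho\to0$ and an eigenvalue $|\mu|\ge1$. By Lemmas~\ref{L6} and \ref{L8}, a subsequence of $k/\eta$ converges to a real number $\kappa\ne0$. By Lemma~\ref{L7}, $\calB(\kappa)$ has an eigenvalue with nonnegative real part, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $n$ be arbitrary. The coefficients of (\ref{RD2}) do not involve $n$, and the restriction of $\bu$ to $(0,n)$ solves the Neumann problem. All constants in this section belong to the case $n=1$, so $\rho_0$ and $c_0$ do not depend on $n$. In the original variables, (\ref{per}) and (\ref{rel}) give (i). Property (ii) holds by construction.

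Perturbations of the Neumann problem are even and $2n$-periodic. The space of $2n$-periodic functions is the direct sum of the spaces $\{\phi(x+2)=e^{2ik}\phi(x)\}$ with $k\in(\pi/n)\Z\cap(-\pi/2,\pi/2]$. Each of these is invariant under the monodromy operator. By Proposition~\ref{P5}, every generalized eigenfunction with $|\mu|\ge1$ lies in the component $k=0$. Being even and $2$-periodic, it belongs to the Neumann problem on $(0,1)$. By Step~3 of Section~6 it is a multiple of $\bu_t$. This proves the statement on the multipliers, and orbital stability with asymptotic phase follows from \cite[Theorem~8.2.3]{He}.
\end{proof}

\section{Concluding remarks}

We have shown that the anti-phase oscillation is stable for any number of layers, and that for fixed $n$ it is the only recurrent nonstationary motion among admissible solutions without collision. Several questions remain.

Our estimates are not uniform as $\Lambda\to0$, so we do not follow the periodic solutions all the way to the Hopf point of \cite{NM}. We do not treat moderate values of $n^2D$, where the inhibitor has a memory on the time scale of one period. A collision in Theorem~\ref{T2} means that a gap reaches the small prescribed value $d$, and we do not describe the subsequent annihilation of layers. Finally, the constant $c_0$ is not optimal. For larger $D$ the exponentially weak attraction between layers should enter the energy $\calE$. Including it would connect the stable oscillations found here with the shadow system of \cite{EMM}.

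\appendix
\section{Two abstract lemmas}

\begin{lemma}\label{LA1}
Let $\calB$ belong to a compact set of matrices that have no eigenvalue with real part $-\nu_1$. Let $\mathsf p$ be its spectral projection for ${\rm Re}\,\lambda>-\nu_1$. There are $r_0,C>0$ with the following property. Suppose that, for $s\le0$,
\[
\by'=\eta\calB\by+R,\qquad N:=\sup e^{\nu_1\eta s}|\by|<\infty,\qquad|R|\le r_0\eta Ne^{-\nu_1\eta s}.
\]
Then $N\le C|\mathsf p\by(0)|$. If $\nu_1=0$ and the hypotheses hold on $\R$, then $\by=0$.
\end{lemma}
\begin{proof}
Use the variation of constants formula from $-\infty$ for $(1-\mathsf p)\by$ and from $0$ for $\mathsf p\by$. This gives $N\le C|\mathsf p\by(0)|+Cr_0N$. On $\R$, integrate $\mathsf p\by$ from $+\infty$ instead, which gives $N\le Cr_0N$.
\end{proof}

The next lemma combines a compactness argument from the theory of dichotomies \cite{SS} with the idea of \cite{Bo}.

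\begin{lemma}\label{LA2}
Let $\calR$ be a $C^1$ map on an open subset of a Banach space, with compact derivative. Let $K$ be compact with $\calR(K)=K$. Suppose that, along every backward orbit $(x_j)_{j\le0}$ in $K$, every bounded sequence with $y_{j+1}=D\calR(x_j)y_j$ has $y_0=0$. Then $K$ is a finite set of periodic points, and $\|D\calR^N\|\le1/2$ on $K$ for some $N$.
\end{lemma}
\begin{proof}
Let $a_N:=\sup_K\|D\calR^N\|$, and suppose that $a_N>1/2$ for all $N$. Then there are arbitrarily large $N$ with $\max_{j\le N}a_j\le Ca_N$, whether or not the sequence is bounded. So there are arbitrarily long finite sequences $(x_j,y_j)_{-N\le j\le0}$ as in the statement, with $|y_0|=1$ and $|y_j|\le2C$. The set $\{D\calR(x)y;\ x\in K,\ |y|\le2C\}$ is precompact. A diagonal argument gives a bounded infinite sequence with $|y_0|=1$, contrary to the hypothesis.

Hence $a_N\le1/2$ for some $N$. For small $r>0$, $\calR^N$ then has Lipschitz constant at most $3/4$ on each ball of radius $r$ centered in $K$. Cover $K$ by $L$ such balls. Since $K=\calR^{Nj}(K)$, it is covered by $L$ balls of radius $(3/4)^jr$ for every $j$. So $K$ has at most $L$ points, and $\calR$ permutes them.
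\end{proof}

\end{document}
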